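\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\TKshort}{\mathrm{TK}^{(\leq 2)}}

\title{A Short Proof of the Clique-Exclusion Bounds\\ for Positively Curved Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu bounded the maximum degree of a locally finite graph with positive
Lin--Lu--Yau curvature and minimum degree at least $t-1$ in three settings.
The bound is $O(t^7)$ if all subdivisions of $K_t$ are excluded,
$\exp(O(t\log t))$ if only those with paths of length at most two are
excluded, and $O(t^3(\log t)^{3/2})$ if $K_t$ is excluded as a minor.
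We derive all three bounds from four short lemmas, and recover the
accompanying order bound. The argument needs neither Hall's theorem, nor
Ramsey's theorem, nor the density theorem for topological cliques. It also
improves the first two bounds to $O(t^6)$, which answers Lu's question
whether the second can be made polynomial.
\end{abstract}

\section{Introduction}

By the Bonnet--Myers theorem, a complete Riemannian manifold is compact if
its Ricci curvature has a positive lower bound. For graphs, the curvature
of Lin, Lu, and Yau \cite{LLY} plays a similar role. A connected graph in
which every edge has positive curvature is finite as soon as its degrees
are bounded, so one looks for structural conditions that bound the degrees.

Planarity is such a condition: Lu and Wang \cite{LuWang} obtained
$\Delta(G)\le17$ for positively curved planar graphs with $\delta(G)\ge3$.
Outerplanar graphs were treated in \cite{Brooks,LiuLuWang}, graphs with no
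$K_{2,t}$ minor by Bai, Liu, and Song \cite{BLS}, and graphs with no
$K_{s,t}$ minor by Esperet and Semaan \cite{ES}. For positively curved
$K_t$-minor-free graphs with $\delta(G)\ge t-1$, Song \cite{Song} proved
$\Delta(G)=O(t^5(\log t)^{3/2})$ and asked whether the degrees remain
bounded when only subdivisions of $K_t$ are excluded.

We keep the notation of \cite{Lu}. A graph is \emph{$\TK_t$-free} if none
of its subgraphs is a subdivision of $K_t$. It is \emph{$\TKshort_t$-free}
if none of its subgraphs arises from $K_t$ by subdividing each edge at most
once. For a graph $H$, let $H^{(2)}$ be the result of subdividing each edge
exactly once; the original vertices are its \emph{branch vertices}.

Lu \cite[Theorem~1.1]{Lu} answered Song's question. For positively curved
graphs with $\delta(G)\ge t-1$, that theorem gives $\Delta(G)=O(t^7)$ in
the $\TK_t$-free case and $\Delta(G)\le\exp(O(t\log t))$ in the
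$\TKshort_t$-free case. It also improves Song's estimates to those in
Theorem~\ref{thm:main}(c) below. One question left open there is the
following.

\begin{problem}[{\cite[Remark~1.4 and Section~7]{Lu}}]\label{prob:poly}
Under the same curvature and minimum-degree assumptions, is the maximum
degree of a $\TKshort_t$-free graph bounded by a polynomial in $t$?
\end{problem}

We give a short proof of Lu's theorem, in a form that also settles
Problem~\ref{prob:poly}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Suppose that
$t\ge5$, that $G$ is locally finite with $\delta(G)\ge t-1$, and that all
edges of $G$ have positive Lin--Lu--Yau curvature.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\TK_t$-free $G$, we have $\Delta(G)\le Ct^6$.
\item The same bound holds when $G$ is only assumed to be
$\TKshort_t$-free.
\item For $K_t$-minor-free $G$, we have
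$\Delta(G)\le Ct^3(\log t)^{3/2}$, and also
$|V(G)|\le Ct^{19}(\log t)^9$ when $G$ is connected.
\end{enumerate}
\end{theorem}

For parts (a) and (b) it is enough to exclude one bipartite subgraph. Let
$L_r$ be obtained from $K_r^{(2)}$ by adding a new vertex adjacent to the
$r$ branch vertices. This graph, which consists of the lowest three levels
of the $r$-cube, was studied by F\"uredi \cite{Furedi}.

\begin{theorem}\label{thm:L}
Suppose that $r\ge2$, that $G$ is locally finite with $\delta(G)\ge r$, and
that all edges of $G$ have nonnegative Lin--Lu--Yau curvature. If $G$ has
no subgraph isomorphic to $L_r$, then
\[
 \Delta(G)<2^{14}r^6 .
\]
\end{theorem}

The graph $L_{t-1}$ is a subdivision of $K_t$ with each edge subdivided at
most once, so the case $r=t-1$ gives Theorem~\ref{thm:main}(a) and (b).
Since $L_t$ contains $K_t^{(2)}$, the case $r=t$ gives $\Delta(G)=O(t^6)$
for $K_t^{(2)}$-free graphs with $\delta(G)\ge t$. The previous bound for
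these graphs was exponential \cite[Theorem~1.2]{Lu}, although a quadratic
bound is known for the subclass of finite $C_{2t}$-free graphs
\cite{LuCycles}.

Like \cite{Lu}, we start from Song's decomposition of a neighborhood by
three sets $U$, $W$, and $Z$. The simplification lies in how these sets are
bounded.
\begin{itemize}
\item For $W$, we assign vertices to pairs greedily
(Lemma~\ref{lem:pairs}). This replaces the codegree thresholds and the two
applications of Hall's theorem in \cite{Lu}.
\item For $U$, in parts (a) and (b), we iterate the same lemma
(Lemma~\ref{lem:edges}). This replaces both the
Bollob\'as--Thomason and Koml\'os--Szemer\'edi density theorem and the
Ramsey argument, which was the source of the exponential bound.
\item For $Z$, we take a random sample, as Lu does, but allow some of its
pairs to fail (Lemma~\ref{lem:sample}). One estimate then serves all three
parts, and the contraction estimates that \cite{Lu} imports from
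\cite{Song} for part (c) are not needed.
\end{itemize}
The only outside result used for parts (a) and (b) is the Laplacian formula
\eqref{eq:MW} for the curvature.

Section~\ref{sec:prelim} contains the definitions and the two counting
lemmas, and Section~\ref{sec:curv} contains the curvature argument.
Theorem~\ref{thm:L} is proved in Section~\ref{sec:top}. The degree and
order bounds of Theorem~\ref{thm:main}(c) are proved in
Sections~\ref{sec:minor} and~\ref{sec:order}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a simple, locally finite graph. We write
$N[v]=N(v)\cup\{v\}$ and $N[T]=\bigcup_{v\in T}N[v]$. For disjoint vertex
sets $X$ and $Y$, the number of edges between them is $e(X,Y)$. We call $G$
\emph{$L_r$-free} if it has no subgraph isomorphic to $L_r$.

Let $m_x^\alpha$ be the distribution of one step of the random walk that
stays at $x$ with probability $\alpha$ and otherwise moves to a uniformly
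chosen neighbor. With $W_1$ denoting the Wasserstein distance for the graph
metric, the Lin--Lu--Yau curvature \cite{LLY} of an edge $xy$ is
\[
 \kappa(x,y)=\lim_{\alpha\uparrow1}
 \frac{1-W_1(m_x^\alpha,m_y^\alpha)}{1-\alpha}.
\]
M\"unch and Wojciechowski \cite{MW} showed that
\begin{equation}\label{eq:MW}
 \kappa(x,y)=\inf_f\bigl(\Delta f(x)-\Delta f(y)\bigr),
 \qquad
 \Delta f(v)=\frac1{d(v)}\sum_{u\in N(v)}\bigl(f(u)-f(v)\bigr),
\end{equation}
where $f$ ranges over the $1$-Lipschitz functions on $V(G)$ with
$f(y)-f(x)=1$.

The two lemmas of this section do not involve curvature. The first uses a
greedy device familiar from the theory of sparse graphs; see, for example,
Ossona de Mendez, Oum, and Wood \cite{OOW}.

\begin{lemma}[Greedy pair assignment]\label{lem:pairs}
Let $r\ge2$ and let $G$ be $L_r$-free. Let $X$ and $Y$ be disjoint finite
vertex sets such that each vertex of $Y$ has at least $r$ neighbors in $X$.
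Then $G$ contains $H^{(2)}$ for some simple graph $H$ on $X$ with
$e(H)=|Y|$. In particular, $|Y|\le\binom{|X|}2$.
\end{lemma}

\begin{proof}
Go through the vertices of $Y$ in any order, and assign to each a pair of
its neighbors in $X$ that has not been assigned before. Suppose this is
impossible at some $y$, and take $r$ neighbors of $y$ in $X$. All pairs
among them have been assigned to distinct earlier vertices of $Y$. These
vertices, the $r$ neighbors, and $y$ form a copy of $L_r$, a contradiction.
So every vertex of $Y$ receives a pair. Take the assigned pairs as the
edges of $H$, each subdivided by the vertex that received it.
\end{proof}

The second lemma is an unbalanced counterpart of the Tur\'an bounds for
$L_r$ due to F\"uredi \cite{Furedi} and to Alon, Krivelevich, and Sudakov
\cite{AKS}.

\begin{lemma}[Edge bound]\label{lem:edges}
Let $r\ge2$ and let $G$ be $L_r$-free. For all disjoint finite vertex sets
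$X$ and $Y$,
\[
 e(X,Y)\le r|Y|+4r\binom{|X|}2 .
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|\le1$ being clear. Put
$p=\binom{|X|}2$, and let $Y'$ consist of the vertices of $Y$ with at least
$r$ neighbors in $X$. By Lemma~\ref{lem:pairs}, $|Y'|\le p$. Split $X$ into
parts $X_1,X_2$ whose sizes differ by at most one, so that
$\binom{|X_1|}2+\binom{|X_2|}2\le p/2$. By induction,
\[
 e(X,Y)\le r|Y|+e(X_1,Y')+e(X_2,Y')
 \le r|Y|+2r|Y'|+4r\cdot\frac p2\le r|Y|+4rp. \qedhere
\]
\end{proof}

\section{The shared curvature step}\label{sec:curv}

In this section we assume that $\delta(G)\ge r\ge2$ and that all edges have
nonnegative curvature. Nothing is excluded from $G$.

Given a vertex $x$ and a number $0<\eps<1$, put $A=N(x)$, $D=|A|$, and
$w(v)=|N[v]\cap A|$ for $v\in V(G)$. Define
\[
 U=\{v:w(v)\ge\eps D\},\qquad
 W=\{y\in A\setminus U:|N(y)\cap U|\ge r\},\qquad
 Z=A\setminus(U\cup W).
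\]
This is Song's decomposition \cite{Song}, except that we use closed
neighborhoods and that $x\in U$. The set $U$ is finite because it lies in
$N[A]$.

The next lemma corresponds to \cite[Lemmas~3.1 and~3.2]{Lu}. We prove it
with a single use of the Lu--Wang test function \cite{LuWang}, in the form
given in \cite{Song}.

\begin{lemma}[Expansion from $Z$]\label{lem:expand}
If $y\in Z$, then all but at most $3r\eps D$ vertices of $A$ have a
neighbor in $N(y)\setminus U$.
\end{lemma}

\begin{proof}
Put $S=N(y)\setminus U$, $s=|S|$, and $d=d(y)$. Since $y\in Z$, we have
$d-s\le r-1$, and hence $s\ge1$. Let $T=S\cup\{y\}$, which is disjoint from
$U$, and let $R=A\setminus N[T]$.

Let $f$ equal $1$ on $T$, $0$ on $N[T]\setminus T$, and $-1$ elsewhere.
Then $f$ is $1$-Lipschitz, $f(y)=1$, and $f(x)=0$. By \eqref{eq:MW},
\[
 0\le\Delta f(x)-\Delta f(y)=\frac{|T\cap A|-|R|}{D}+\frac{d-s}{d}.
\]
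We have $|T\cap A|\le w(y)\le\eps D$ and
$D-|R|\le\sum_{v\in T}w(v)\le(s+1)\eps D$. Therefore
\begin{equation}\label{eq:R}
 1-(s+1)\eps\le\frac{|R|}{D}\le\eps+\frac{d-s}{d}.
\end{equation}
Comparing the two ends gives $s/d\le(s+2)\eps\le3s\eps$, so $1/d\le3\eps$.
The right inequality of \eqref{eq:R} now yields $|R|\le(3r-2)\eps D$.
Finally, every vertex of $A$ outside $R\cup N[y]$ has a neighbor in $S$,
and $N[y]$ contains at most $\eps D$ vertices of $A$.
\end{proof}

\begin{lemma}[Sampling from $Z$]\label{lem:sample}
Let $m\ge r$ be an integer, and suppose that $D\ge4m$ and
$|U|+|W|\le D/4$. Then there is a graph $H$ on $m$ vertices of $A$, with at
most $8m\eps\binom m2$ nonadjacent pairs, such that $G-x$ contains
$H^{(2)}$ with branch vertices $V(H)$.
\end{lemma}

\begin{proof}
We have $|Z|\ge3D/4$ and $D\ge8$, so $|Z|\ge m$ and $|Z|-2\ge D/2$. For
each pair of vertices of $Z$ with a common neighbor outside $U$, fix one
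such neighbor and call it the \emph{witness} of the pair. Sample
$y_1,\dots,y_m$ from $Z$ uniformly without replacement. Let $y_iy_j$ be an
edge of $H$ if this pair has a witness $z$ and $N[z]$ contains no sampled
vertex other than $y_i$ and $y_j$.

Fix $i\ne j$. By Lemma~\ref{lem:expand}, the pair $y_i,y_j$ has no witness
with probability at most $3r\eps D/(|Z|-1)\le6r\eps$. Given $y_i,y_j$ with
witness $z$, each other sampled vertex lies in $N[z]$ with probability at
most $w(z)/(|Z|-2)\le2\eps$. Thus $y_i$ and $y_j$ are nonadjacent in $H$
with probability at most $6r\eps+2m\eps\le8m\eps$, and some sample has at
most $8m\eps\binom m2$ nonadjacent pairs.

The witness of an edge of $H$ is not a sampled vertex, and its sampled
neighbors are exactly the ends of that edge. Hence distinct edges have
distinct witnesses, and we obtain a copy of $H^{(2)}$. This copy avoids
$U$, and in particular it avoids $x$.
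\end{proof}

\section{Ordinary and local topological exclusion}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Put $\eps=1/(32r^2)$ and $k=2r/\eps=64r^3$. Suppose that some vertex $x$
has degree $D\ge4k^2=2^{14}r^6$, and use the notation of
Section~\ref{sec:curv}.

If $U$ had a subset $X$ of size $k$, then Lemma~\ref{lem:edges} would give
\[
 2rD=k\eps D\le\sum_{u\in X}w(u)\le k^2+e(X,A\setminus X)
 \le rD+3rk^2<2rD.
\]
So $|U|<k$. Lemma~\ref{lem:pairs}, applied to $U$ and $W$, now gives
$|U|+|W|\le k+\binom k2\le k^2\le D/4$.

Apply Lemma~\ref{lem:sample} with $m=2r$. The resulting graph $H$ has $2r$
vertices and at most $4m^3\eps=r$ nonadjacent pairs. Deleting one vertex
from each such pair leaves a clique on at least $r$ vertices. Thus $G-x$
contains a copy of $K_r^{(2)}$ whose branch vertices are all adjacent to
$x$. Adding $x$ gives $L_r$, a contradiction.
\end{proof}

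\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
In both cases $G$ is $L_{t-1}$-free, so Theorem~\ref{thm:L} applies with
$r=t-1$.
\end{proof}

\section{Minor exclusion}\label{sec:minor}

By the theorem of Kostochka \cite{Kostochka} and Thomason \cite{Thomason},
there is an integer $c=O(t\sqrt{\log t})$ such that
\begin{equation}\label{eq:KT}
 e(H)\le c\,|V(H)|\quad\text{for every finite $K_t$-minor-free graph $H$}.
\end{equation}
We may assume $c\ge t$. The sampled graph $H$ now only has to be dense, so
we can take a larger $\eps$.

\begin{proof}[Proof of the degree bound in Theorem~\ref{thm:main}(c)]
Put $r=t-1$ and $\eps=1/(80c)$, and note that $G$ is $L_r$-free. Suppose
that some vertex $x$ has degree $D\ge4000c^3$, and use the notation of
Section~\ref{sec:curv}. By \eqref{eq:KT} and $\eps D\ge4c$,
\[
 \eps D|U|\le\sum_{u\in U}w(u)\le D+2e(G[A\cup U])
 \le D+2c(D+|U|)\le3cD+\tfrac12\eps D|U|.
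\]
Hence $|U|\le6c/\eps=480c^2$.

Whenever $G$ contains $H^{(2)}$, the graph $H$ is a minor of $G$ and so
satisfies \eqref{eq:KT}. Lemma~\ref{lem:pairs} therefore gives
$|W|\le c|U|$, and $|U|+|W|\le960c^3\le D/4$. Apply Lemma~\ref{lem:sample}
with $m=5c$, for which $8m\eps=1/2$. It produces a minor of $G$ with $m$
vertices and at least $m(m-1)/4>cm$ edges, contrary to \eqref{eq:KT}. Thus
$\Delta(G)<4000c^3=O(t^3(\log t)^{3/2})$.
\end{proof}

\section{Order bounds and open questions}\label{sec:order}

Lu deduces the order bound in part (c) by quoting Song's estimate
$|V(G)|<2t\Delta(G)^6$. For completeness we prove this estimate with a
larger constant, following the spectral approach of \cite{BLS,Song}. We
need three published results.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all edges of a graph of maximum degree $\Delta\ge2$ have positive
curvature, then they all have curvature at least $1/(\Delta(\Delta-1))$
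\cite[Lemma~2]{LuWang}.
\item If $G$ is connected and all edges have curvature at least
$\kappa_0>0$, then $G$ has diameter at most $2/\kappa_0$ and is therefore
finite. Moreover, the least nonzero eigenvalue of its normalized Laplacian
is at least $\kappa_0$ \cite{LLY}. That is, for all $g:V(G)\to\mathbb R$,
\[
 \sum_{uv\in E(G)}(g(u)-g(v))^2
 \ge\kappa_0\min_{a\in\mathbb R}\sum_{v}d(v)(g(v)-a)^2 .
\]
\item The vertex set of a $K_t$-minor-free graph on $n$ vertices has a
partition into $V_1,V_2,S$ with $e(V_1,V_2)=0$, $|V_1|,|V_2|\le2n/3$, and
$|S|\le t^{3/2}n^{1/2}$ \cite{AST}.
\end{enumerate}

\begin{proof}[Proof of the order bound in Theorem~\ref{thm:main}(c)]
Let $G$ be connected and put $\Delta=\Delta(G)$, which is finite by
Section~\ref{sec:minor}. By (i), statement (ii) applies with
$\kappa_0=\Delta^{-2}$, so $n=|V(G)|$ is finite. Take $V_1,V_2,S$ from
(iii). Adding vertices of $S$ to $V_1$ if necessary, we obtain a set $P$
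with $V_1\subseteq P\subseteq V_1\cup S$ and $n/3\le|P|\le2n/3$. Every edge
leaving $P$ has an end in $S$. Applying (ii) to the indicator function of
$P$, and using $\delta(G)\ge t-1\ge4t/5$, we get
\[
 \Delta\,t^{3/2}n^{1/2}\ge e(P,V(G)\setminus P)
 \ge\frac{t-1}{\Delta^2}\cdot\frac{|P|(n-|P|)}{n}
 \ge\frac{8tn}{45\Delta^2}.
\]
Hence $n\le32t\Delta^6=O(t^{19}(\log t)^9)$.
\end{proof}

For connected positively curved graphs under the other exclusions, (i) and
(ii) bound the diameter by $2\Delta^2$. This gives
$|V(G)|\le\Delta^{2\Delta^2+1}\le\exp(O(t^{12}\log t))$.
Table~\ref{tab:bounds} collects the results.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Excluded & $\delta\ge$ & Degree bound in \cite{Lu} & Degree bound here
 & Order bound here\\
\hline
$K_t^{(2)}$ & $t$ & $\exp(O(t\log t))$ & $O(t^6)$
 & $\exp(O(t^{12}\log t))$\\
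$\TKshort_t$ & $t-1$ & $\exp(O(t\log t))$ & $O(t^6)$
 & $\exp(O(t^{12}\log t))$\\
$\TK_t$ & $t-1$ & $O(t^7)$ & $O(t^6)$ & $\exp(O(t^{12}\log t))$\\
$K_t$ minor & $t-1$ & $O(t^3(\log t)^{3/2})$ & $O(t^3(\log t)^{3/2})$
 & $O(t^{19}(\log t)^9)$\\
\hline
\end{tabular}
\caption{Bounds for connected positively curved graphs, $t\ge5$.}
\label{tab:bounds}
\end{table}

Complete bipartite graphs limit how far Theorem~\ref{thm:L} can be
improved. For $a\le b$, all edges of $K_{a,b}$ have curvature $2/b$ (see
\cite{ES}), while $L_r$ is a connected bipartite graph with sides of sizes
$r$ and $\binom r2+1$. Thus $K_{r-1,b}$ is $L_r$-free for every $b$, and
the hypothesis $\delta(G)\ge r$ cannot be weakened. For $r\ge3$, the graph
$K_{a,a}$ with $a=\binom r2$ satisfies all the hypotheses, so the best
exponent in Theorem~\ref{thm:L} lies between $2$ and $6$. We do not know
its value.

\end{document}
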